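\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Ends}{\mathcal{E}}
\newcommand{\ee}{\mathsf{e}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Prescribing the boundary at infinity of a Dirichlet polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed subsets of the circle are the boundary at infinity of a Dirichlet polygon, with a given center, for a Fuchsian group representing a flute surface, a planar surface, or a given surface without planar ends. Every closed set occurs for some surface. On a surface of arbitrary type, the only obstructions that are not topological are polygon inequalities among the complementary intervals. The proofs rest on a classification of torsion-free Fuchsian groups with noncompact quotient by the angles that the sides of the polygon subtend at its center.
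\end{abstract}
\subjclass{30F35, 30F45, 53C22, 52C26}
\keywords{Dirichlet polygon, critical ray, flute surface, circle pattern}
\maketitle

\section{Introduction}

A flute surface is a planar hyperbolic surface with exactly one infinite end, an end being \emph{finite} if it is a puncture or a hole and \emph{infinite} otherwise. These surfaces were introduced by Basmajian \cite{bas}. Much of the geometry of an infinite end is recorded by the \emph{critical rays}, the geodesic rays that minimize distance along their whole length \cite{haas, NW}. The critical rays from a point correspond to the points at infinity of the Dirichlet polygon centered at a lift of that point. Haas and Susskind \cite[Theorem 1]{HS} showed that a compact subset of $\RR$, once enlarged by a countable set of isolated parabolic fixed points, is the boundary at infinity of a Dirichlet polygon of a flute. The added points and the center are produced by their construction. Here we ask which sets occur \emph{exactly}, when the center and the topology of the surface are also prescribed.

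Surfaces are connected and orientable, and Fuchsian groups are torsion-free and act on the unit disc $\DD$, with boundary $\TT$. After a conjugation the center is $0$. We write $D(G)$ for the closed Dirichlet polygon of $G$ centered at $0$, and $\partial_\infty D(G)$ for the intersection of its Euclidean closure with $\TT$. A set $K$ is \emph{realized on} a surface $\Sigma$ if $K=\partial_\infty D(G)$ for a group $G$ with $\DD/G$ homeomorphic to $\Sigma$. The cases $K=\emptyset$ and $K=\TT$ correspond to compact quotients and to the trivial group, and we leave them aside.

The components of $\TT\setminus K$ are the \emph{gaps} of $K$. A nonempty family of gaps is \emph{balanced} if each member is shorter than the total length of the others, or if it consists of two gaps of the same length, less than $\pi$. Let $K'$ be the closed set obtained from $K$ by deleting its isolated components, that is, those which are open in $K$. We prove

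\begin{thm}\label{main}
Let $K$ be a nonempty closed proper subset of $\TT$.
\begin{enumerate}
\item[(a)] $K$ is realized on a flute if and only if $K'\neq\emptyset$ and, for every gap $I$ of $K'$, the gaps of $K$ lying in $I$ form a balanced family.
\item[(b)] $K$ is realized on some planar surface if and only if the family of all its gaps is balanced.
\item[(c)] If $\Sigma$ is noncompact and has no planar ends, then $K$ is realized on $\Sigma$ if and only if $K$ maps continuously onto the space of ends of $\Sigma$. In particular, every $K$ is realized on the one-ended surface of infinite genus, and so by a group without parabolic elements.
\end{enumerate}
\end{thm}

Thus the added points of \cite{HS} are unnecessary in infinite genus, while on a flute they cannot always be avoided. For example, a Cantor set needs at least one in every gap, and if a gap receives only one, it must be the midpoint. The theorem of Haas and Susskind itself extends to every infinite end of every surface, and to every center.

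\begin{thm}\label{anyend}
Let ${\sf E}$ be an infinite end of a surface $\Sigma$, and let $L$ be a nonempty closed proper subset of $\TT$. Then $\Sigma$ can be identified with a quotient $\DD/G$ so that the points of $\partial_\infty D(G)$ whose rays go out ${\sf E}$ are exactly those of $L$, and every other end corresponds to exactly one point of $\partial_\infty D(G)$. The points corresponding to finite ends are isolated parabolic fixed points.
\end{thm}

The flutes of \cite{HS} are ``quilted'' from untwisted flutes. Our method is different, and we do not claim that our flutes are of that form. Viewed from its center, a Dirichlet polygon cuts the gaps into arcs that are matched in pairs of equal length. Theorem \ref{bijection} says that every such matching, subject to the obvious conditions, comes from exactly one Fuchsian group. From it we deduce Theorem \ref{general}, which holds for all noncompact surfaces and says that balance is the only metric restriction on the critical rays from a point. In that generality the topological restriction is expressed by the existence of a gluing, rather than in closed form as in Theorem \ref{main}.

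Theorem \ref{bijection} is a statement about circle patterns with prescribed intersection angles, the circles being centered at the vertices of the polygon and passing through $0$. For compact hyperbolic surfaces the corresponding results are due to Leibon \cite{leibon} and to Bobenko and Springborn \cite{BS}, following Euclidean work of Bowditch and Rivin (see \cite{rivin}). Infinite patterns arising from ideal polyhedra are studied in \cite{GHYZ, GYZ}. We borrow the angle formula of \cite{BS}, and the Perron method and maximum principle that are customary in circle packing \cite{steph}. In our setting infinitely many circles pass through one point, and the main issue is the completeness of the glued surface.

Section \ref{basic} introduces gluing schemes and their topology. In Section \ref{groups} we pass from schemes to groups. Section \ref{planar} constructs schemes for planar surfaces, and Section \ref{arbitrary} treats surfaces of arbitrary type. Theorems \ref{main} and \ref{anyend} are proved in Section \ref{proofs}.

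\section{Basic properties of gluing schemes}\label{basic}

We refer to \cite[Chapter 9]{beardon} for Dirichlet polygons and to \cite{richards} for ends. The space of ends $\Ends(\Sigma)$ is compact and totally disconnected, the nonplanar ends form a closed subset, and the finite ends are the isolated planar ones. The end compactification of a planar surface is a sphere. If two surfaces have the same genus, a homeomorphism between their spaces of ends that matches the nonplanar ends is induced by a homeomorphism of the surfaces.

Throughout, $K$ is a nonempty closed proper subset of $\TT$ and $U=\TT\setminus K$. Intervals of $\TT$ are oriented counterclockwise, and $|J|$ is the length of $J$.

A \emph{scheme} $P$ on $K$ consists of a set $Z\subset U$ of \emph{corners}, with no accumulation point in $U$, and a fixed-point-free involution $s\mapsto s^*$ of the components of $U\setminus Z$, called \emph{arcs}. We make two requirements. First, the initial point of $s$ is a corner if and only if the terminal point of $s^*$ is. Sending the one to the other then defines a permutation of $Z$, whose orbits are called \emph{cycles}. Second, every cycle is finite and has at least three elements. The scheme is \emph{metric} if $|s|=|s^*|<\pi$ for every arc $s$.

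Glue each $s$ to $s^*$ by an orientation-reversing homeomorphism, which we take to be an isometry in the metric case. This gives a surface $\Sigma(P)$ and a proper quotient map $q:\cD\setminus K\to\Sigma(P)$. The set $\Gamma(P)=q(U)$ is a locally finite graph. Its vertices are the cycles and have degree at least three. Its edges are the pairs $\{s,s^*\}$, and an edge may have one or two \emph{free ends}, at which there is no vertex. Each gap maps into one component of $\Gamma(P)$. A component without circuits is a \emph{tree} of $P$, and we call it balanced if the gaps mapping into it form a balanced family.

Let $G$ be a Fuchsian group with $\partial_\infty D(G)=K$. The polygon $D(G)$ is convex and locally finite, and radial projection maps its boundary in $\DD$ homeomorphically onto $U$. Take the projections of the vertices as corners, and pair the arcs as the sides are paired. The angles of $D(G)$ are less than $\pi$ and add up to $2\pi$ along each cycle, so cycles, which are finite, have at least three elements. A side pairing, composed with the reflection in the side, is a reflection fixing $0$. Hence paired sides subtend equal angles at $0$, and these angles are less than $\pi$. We obtain a metric scheme $P(G)$. Radial stretching identifies $\Sigma(P(G))$ with $D(G)/G=\DD/G$, and the radii ending in $K$ with the critical rays from the image of $0$.

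A \emph{chord} of a scheme is a straight segment joining a point of an arc to the point with which it is identified. Its image is a simple closed curve that meets $\Gamma(P)$ once, transversally.

\begin{lemma}\label{topology}
Let $P$ be a scheme on $K$.
\begin{enumerate}
\item[(a)] The map $q$ extends continuously to a map of $\cD$ onto the end compactification of $\Sigma(P)$. Its restriction $\ee:K\to\Ends(\Sigma(P))$ is onto, and is constant on each component of $K$.
\item[(b)] $\Sigma(P)$ is planar if and only if no two chords cross.
\item[(c)] If $\Sigma(P)$ is planar, then points of $K$ on opposite sides of a chord have different images under $\ee$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $K$ has arbitrarily small neighborhoods whose intersections with $\cD\setminus K$ are connected. Since $q$ is proper, such a set, if small enough, maps into a single complementary component of any given compact set. This defines the continuous extension. Its image is compact and dense, and (a) follows.

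Two crossing chords give closed curves with one transverse intersection, which cannot happen on a planar surface. If no chords cross, their images are disjoint. These curves generate the first homology, because the complement of $\Gamma(P)$ is a disc. So the intersection form vanishes and $\Sigma(P)$ is planar. In that case no identification connects the two sides of a chord. The image of the chord is then a compact set separating the images of the two sides, which gives (c).
\end{proof}

We call $\ee$ the \emph{end map}. The radius ending at $\xi\in K$ goes out the end $\ee(\xi)$.

\begin{lemma}\label{trees}
Every tree of a metric scheme is balanced. If $P$ is a scheme with $\Sigma(P)$ planar, then every component of $\Gamma(P)$ is a tree, and the two endpoints of any gap have different images under $\ee$.
\end{lemma}

\begin{proof}
Consecutive arcs are never paired, since their common corner would be a cycle by itself. A gap $J$ belonging to a tree therefore traces a path without backtracking, and so is embedded. Hence the partners of its arcs lie in the other gaps of the tree, and in a metric scheme $|J|$ is at most the total length of those gaps. If the tree has a vertex, then $J$ passes through a vertex and misses an edge there, so the inequality is strict. Otherwise the tree is a single edge, coming from two gaps of equal length less than $\pi$.

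Now let $\Sigma(P)$ be planar. A circuit of $\Gamma(P)$ would be a Jordan curve in the end compactification, a sphere, which is crossed exactly once by the image of a chord. This is impossible. An embedded gap whose endpoints go to the same end would close up to a Jordan curve of the same kind.
\end{proof}

Note that a disjoint union of balanced families is balanced.

\section{From schemes to Fuchsian groups}\label{groups}

\begin{thm}\label{bijection}
Every metric scheme on $K$ is equal to $P(G)$ for exactly one Fuchsian group $G$. In particular $\partial_\infty D(G)=K$.
\end{thm}

The scheme fixes the directions of the vertices, so only their distances from $0$ are unknown. We write down the equations for these distances, solve them, and then assemble the polygon.

\subsection{The angle equations}
For $0<w<\pi$ and $t\geq0$ put
\[
g_w(t)=\arctan\Big(\frac{1-t}{1+t}\,\cot\frac w2\Big)=\frac{\pi-w}{2}+\arg(1-te^{iw}).
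\]
This function is strictly decreasing, $g_w(0)=(\pi-w)/2$, and $g_w(1/t)=-g_w(t)$. For $x,y\in(0,1]$ let $\phi_w(x,y)$ be the angle at $x$ of the hyperbolic triangle with vertices $0$, $x$ and $ye^{iw}$. If $x<1$, the isometry $z\mapsto(x-z)/(1-xz)$ takes these vertices to $x$, $0$ and $x(1-(y/x)e^{iw})/(1-xye^{iw})$. Therefore, as in \cite{BS},
\begin{equation}\label{angle}
\phi_w(x,y)=g_w(x/y)+g_w(xy).
\end{equation}
For $x=1$ both sides vanish. Moving the third vertex outward shows that $\phi_w(x,y)$ is nondecreasing in $y$. By \eqref{angle}, $\phi_w(\lambda x,\lambda y)$ is strictly decreasing in $\lambda$.

Fix a metric scheme and let $V$ be its set of cycles, which is countable. For an arc $s$, let $o(s)$ and $t(s)$ be the cycles of its initial and terminal points, with the value $\infty$ when the point lies in $K$. Thus $o(s^*)=t(s)$. Given $r:V\to(0,1]$, set $r_\infty=1$ and
\[
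\Phi_v(r)=\sum_{o(s)=v}\phi_{|s|}(r_v,r_{t(s)}),\qquad v\in V.
\]
Place a vertex at $r_v\zeta$ for each corner $\zeta\in v$, and an ideal vertex at each endpoint of an arc that lies in $K$. Each arc then spans a triangle with apex $0$, and the triangles over $s$ and $s^*$ are mirror images. Hence the total angle at the vertices of the cycle $v$ is $2\Phi_v(r)$. We say that $r$ \emph{tends to $1$} if $\{v: r_v<\tau\}$ is finite for every $\tau<1$.

\subsection{Solving the equations}

\begin{prop}\label{solve}
There is exactly one function $r:V\to(0,1)$ that tends to $1$ and satisfies $\Phi_v(r)=\pi$ for all $v\in V$.
\end{prop}

\begin{proof}
Suppose that $r$ and $r'$ are two such functions and that $r_v>r'_v$ for some $v$. Since both tend to $1$, the ratio $r/r'$ attains a maximum $\lambda>1$, say at $v$. For each arc with $o(s)=v$,
\[
\phi_{|s|}(r_v,r_{t(s)})<\phi_{|s|}(r_v/\lambda,\,r_{t(s)}/\lambda)\leq\phi_{|s|}(r'_v,r'_{t(s)}).
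\]
Summing gives $\pi<\pi$. This proves uniqueness.

For existence, let $\mathcal R$ be the set of functions $r:V\to(0,1]$ that equal $1$ outside a finite set and satisfy $\Phi_v(r)\leq\pi$ for all $v$. It contains the constant $1$. By monotonicity in $y$, it is closed under taking the minimum of two functions. So $\rho=\inf\mathcal R$ is the pointwise limit of a decreasing sequence $r^n\in\mathcal R$. We show that $\rho$ is the solution.

\emph{Step 1: $\rho$ tends to $1$.} Let $r\in\mathcal R$, $0<\tau<1$ and $A=\{v:r_v<\tau\}$, a finite set. Add the inequalities $\Phi_v(r)\leq\pi$ over $v\in A$, and use \eqref{angle}. If $t(s)\in A$, the term $g_{|s|}(r_{o(s)}/r_{t(s)})$ cancels against that of $s^*$. If $t(s)\notin A$, it is positive. Also $r_{o(s)}r_{t(s)}<\tau$, and at least three arcs start at each cycle. Therefore
\[
\pi|A|\geq\sum_{o(s)\in A}g_{|s|}(\tau)\geq\frac{3\pi}{2}|A|-M(\tau),
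\]
where
\[
M(\tau)=\sum_{\text{all }s}\arctan\Big(\frac{1+\tau}{1-\tau}\tan\frac{|s|}{2}\Big).
\]
This sum is finite because $\sum|s|\leq2\pi$. Thus $|A|\leq2M(\tau)/\pi$, independently of $r$, and the same bound holds for $\{v:\rho_v<\tau\}$.

\emph{Step 2: $\rho$ is positive.} By Step 1 the set $A=\{v:\rho_v=0\}$ is finite. Suppose it is nonempty. Let $m\geq3|A|$ be the number of arcs with $o(s)\in A$, and let $b$ be the number of these with $t(s)\notin A$. The $m$ corners belonging to $A$ fall into exactly $b$ maximal strings of consecutive corners, and $b\geq1$, because $K\neq\emptyset$ prevents a string from closing up.

Add the inequalities $\Phi_v(r^n)\leq\pi$ over $A$, cancel as before, and let $n\to\infty$. An arc with $t(s)\in A$ contributes $(\pi-|s|)/2$, and an arc with $t(s)\notin A$ contributes $\pi-|s|$. So each of the $(m+b)/2$ edges meeting $A$ contributes $\pi-|s|$. The sum of $|s|$ over all edges is at most $\pi$, whence
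\[
\pi|A|\geq\pi\,\frac{m+b}{2}-\pi .
\]
This forces $|A|=b=1$ and $m=3$. The cycle then consists of three consecutive corners, and the two arcs between them are paired with each other. But consecutive arcs are never paired.

\emph{Step 3: $\rho$ solves the equations.} By continuity $\Phi_v(\rho)\leq\pi$ for all $v$. Suppose the inequality is strict at $v$. Choose $x$ slightly less than $\rho_v$, then $n$ large, and replace $r^n_v$ by $x$. The new function has $\Phi_v<\pi$ by continuity, and no other $\Phi_u$ has increased. It therefore lies in $\mathcal R$, contrary to the definition of $\rho$. So $\Phi_v(\rho)=\pi$. Finally $\rho_v<1$, since otherwise $\Phi_v(\rho)=0$.
\end{proof}

\subsection{The proof of Theorem \ref{bijection}}
Suppose $P=P(G)$. The vertices of $D(G)$ in a cycle $v$ have a common modulus $r_v$. The function $r$ tends to $1$ by local finiteness, and $2\Phi_v(r)=2\pi$. By Proposition \ref{solve}, $P$ determines $D(G)$ and its side pairings. These generate $G$, so $G$ is unique.

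Conversely, given $P$, take $r$ from Proposition \ref{solve}. Let $D\subset\DD$ be the union of the triangles over the arcs and the radii ending in $K$. The sides of the triangles opposite $0$ will be called the sides of $D$. Since $r$ tends to $1$ and $\sum|s|<\infty$, all but finitely many sides have both endpoints close to $\TT$ and close to each other. So only finitely many sides meet a compact subset of $\DD$. It follows that $D$ is closed in $\DD$ and that its frontier is the union of its sides.

Glue the side over $s$ to the side over $s^*$ by the reflection that exchanges their triangles. The angle at each cycle is $2\pi$, so the result is an oriented hyperbolic surface $S$ without boundary. The function $z\mapsto d(0,z)$ respects the gluing, and descends to a $1$-Lipschitz function $u$ on $S$. The sublevel sets of $u$ are images of compact subsets of $D$. Hence $S$ is complete.

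Let $\Pi:\DD\to S$ be the locally isometric covering that agrees near $0$ with the quotient map $D\to S$, and let $G$ be its deck group. Both maps send radii to geodesics, so they agree on $D$. For $z\in D$ we have
\[
d_S(\Pi(0),\Pi(z))\geq u(\Pi(z))=d(0,z),
\]
and so $D\subset D(G)$. An interior point of $D(G)$ is equivalent to no other point of $D(G)$, while $D$ meets every orbit. Thus $D$ contains the interior of $D(G)$, and $D=D(G)$. The vertices of $D(G)$ are the points equivalent to at least two other points of $D(G)$, and these are the points $r_v\zeta$. Therefore $P(G)=P$. \hfill$\Box$

\section{A special class of planar schemes}\label{planar}

We next prove a converse to Lemma \ref{trees}. A \emph{ribbon graph} is a locally finite graph, possibly with free ends, in which each vertex has degree at least three and carries a cyclic order of its half-edges. Its \emph{ribbon surface} is the oriented bordered surface made from a polygon for each vertex and a band for each edge, the band being open at a free end. The graph $\Gamma(P)\subset\Sigma(P)$ is a ribbon graph.

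\begin{lemma}\label{fold}
If the gaps of $K$ form a balanced family, there is a metric scheme on $K$ with the following properties.
\begin{enumerate}
\item[(a)] No two chords cross, and the graph is a single tree.
\item[(b)] Each component of $K$ is the intersection of a decreasing sequence of closed intervals of $\TT$ cut off by chords.
\item[(c)] If $K$ is totally disconnected, the chords and the convex hulls of the cycles exhibit $\cD\setminus K$ as the ribbon surface of a tree, which has a free end at each isolated point of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there are two gaps, pair them. Otherwise the gaps satisfy the \emph{strict inequality}: each is shorter than half their total length.

We first explain how to \emph{fold} finitely many disjoint intervals of $\TT$ that satisfy the strict inequality. Their lengths, in cyclic order, are the side lengths of a convex Euclidean polygon inscribed in a circle. Consider the discs in this polygon that touch its boundary at least twice. Their centers form the medial axis, a finite tree with one leaf at each vertex of the polygon. Identify points that are touched by the same disc. Along an edge of the tree, the two points of contact are exchanged by a fixed reflection, so they sweep out segments of equal length in opposite directions. At a branch point there are at least three points of contact, and they form a cycle. The identifications do not cross, because the radii to the points of contact of different discs are disjoint. Transferring them to $\TT$ folds the intervals onto a finite tree, in such a way that the facing ends of consecutive intervals are paired.

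We now proceed in stages $n=1,2,\dots$ At each stage there are finitely many families of intervals, each satisfying the strict inequality. At the first stage there is one, the family of all gaps. At later stages, each family consists of the components of $U\cap(a,b)$ for a \emph{pending} interval $[a,b]$, whose endpoints lie in $U$ and have already been identified.

Given a family $\mathcal F$ at stage $n$, choose a small positive $\eta<2^{-n}$ so that no member has length $2\eta$. Call a member \emph{long} if it is longer than $2\eta$, and \emph{short} otherwise. We take $\eta$ small enough that the members at $a$ and $b$, if present, are long. Whenever short members lie between two consecutive long ones, remove a piece of length $\eta$ from each of the two facing ends. The long members keep positive length. The short members and the removed pieces have total length at most
\[
\sum_{J\in\mathcal F}\min(|J|,2\eta),
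\]
which tends to $0$ with $\eta$. So for small $\eta$ the trimmed long members satisfy the strict inequality, and we fold them.

Two facing removed pieces and the short members between them fill the part of $U$ in an interval whose endpoints are identified by this fold. It is declared pending for the next stage. Its family has two members of length $\eta$ and at least one further member, and all further members are shorter than $2\eta$. So it satisfies the strict inequality, and the process continues. When the family of a pending interval $[a,b]$ is folded, the pairing at $a$ and $b$ prolongs the pairing of the preceding stage. The two leaf edges merge into one edge, and $a$ and $b$ are not counted as corners.

After stage $n$, every point of a pending interval is within $2^{1-n}$ of $K$. Hence each compact subset of $U$ is treated in finitely many stages, and we obtain a scheme satisfying (a). It has more than one edge, so all arcs are shorter than $\pi$ and it is metric.

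Let $C$ be a component of $K$. One possibility is that at some stage $C$ is all that lies between two consecutive long members. Then the two arcs abutting $C$ are paired. This always happens if $C$ is isolated. Otherwise $C$ lies in a pending interval at every stage, and the intersection of these intervals, being connected and disjoint from $U$, is $C$. This proves (b).

Finally, let $K$ be totally disconnected. After each stage, the bands of chords and the convex hulls of the cycles fill $\cD\setminus K$, except for the caps over the pending intervals. As $K$ contains no interval, the diameters of these caps tend to $0$. This proves (c).
\end{proof}

\begin{prop}\label{collapse}
Let $L$ be a nonempty closed union of components of $K$. Suppose that for each gap $I$ of $L$, the gaps of $K$ in $I$ form a balanced family. Then there is a metric scheme on $K$ whose surface is planar, and whose end map has as its fibers the set $L$ and the components of $K$ outside $L$.
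\end{prop}

\begin{proof}
For a gap $I$ of $L$ put $K_I=K\cup(\TT\setminus I)$. Its gaps are the gaps of $K$ in $I$. Its components are $\TT\setminus I$ and the components of $K$ in $I$. Apply Lemma \ref{fold} to each $K_I$. Together these schemes form a metric scheme on $K$ without crossing chords, so its surface is planar. By Lemma \ref{fold}(b) and Lemma \ref{topology}(c), each component of $K$ outside $L$ is a fiber of $\ee$.

By Lemma \ref{fold}(b) there are also chords whose endpoints converge to the two endpoints of $I$. By continuity, $\ee$ takes the same value at these two points. Hence $\ee|_L$ extends to a continuous map on $\TT$ that is constant on each gap of $L$. The space of ends is totally disconnected, so this map is constant.
\end{proof}

\section{Critical rays on a surface of arbitrary type}\label{arbitrary}

\subsection{The only metric obstruction}
A scheme that is not assumed to be metric is a purely topological object. It describes a way of laying out the radii ending in $K$ on a surface.

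\begin{thm}\label{general}
Let $P$ be a scheme on $K$ all of whose trees are balanced. Then there are a Fuchsian group $G$ with $\partial_\infty D(G)=K$, and a homeomorphism $\Sigma(P)\to\DD/G$ that takes the radius ending at each $\xi\in K$ onto the critical ray corresponding to $\xi$. Consequently, $K$ is realized on $\Sigma$ if and only if $\Sigma$ is homeomorphic to $\Sigma(P)$ for a scheme $P$ on $K$ all of whose trees are balanced.
\end{thm}

The proof depends on the following lemma. When the edges of a ribbon graph have lengths, the length of a boundary component of the ribbon surface is the total length of the edges along which it runs, counted with multiplicity.

\begin{lemma}\label{weights}
Let $\Gamma$ be a connected ribbon graph with at least one vertex, and suppose the boundary components $J_i$ of its ribbon surface $X$ are all lines. Let $\theta_i>0$ and $\Theta=\sum\theta_i<\infty$. If $\Gamma$ is a tree, assume that $\theta_i<\Theta/2$ for all $i$. Then $X$ is the ribbon surface of a ribbon graph with positive edge lengths for which each $J_i$ has length $\theta_i$.
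\end{lemma}

\begin{proof}
Case I. Suppose $\Gamma$ is a tree. Laying out its polygons and bands successively in the disc, with shrinking diameters, identifies $X$ with $\cD\setminus F$ for a closed totally disconnected set $F\subset\TT$. The lines $J_i$ become the gaps of $F$. Spread the mass $2\pi\theta_i/\Theta$ uniformly over $J_i$. The resulting measure has full support and no atoms, so after a homeomorphism of the disc we may assume that $|J_i|=2\pi\theta_i/\Theta$. Now apply Lemma \ref{fold}(c) to $F$ and rescale the lengths.

Case II. Suppose $\Gamma$ has a circuit. To \emph{cut} an edge is to delete its midpoint. This creates two free ends and divides the boundary lines that run along the edge. We shall cut $\Gamma$ down to a tree in such a way that every line with $\theta_i\geq\Theta/2$ is divided.

Contracting an edge that joins distinct vertices does not change $X$, nor does the inverse move of splitting a vertex. Finitely many such moves make any given line $J$ run along an edge of a circuit. Indeed, contract edges until a vertex $v$ visited by $J$ carries a loop. If $J$ does not run along the loop, it passes $v$ between two adjacent half-edges that do not belong to the loop. Split $v$ so as to separate these two half-edges, and also the two ends of the loop. Both new vertices have degree at least three, the new edge lies on a circuit, and $J$ runs along it.

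If some line $J_0$ has $\theta_0\geq\Theta/2$, make these moves for $J_0$ and cut the edge obtained. If a second line $J_1$ has $\theta_1\geq\Theta/2$, then these are the only two lines. Should $J_1$ still be undivided, both sides of the cut edge belonged to $J_0$. In a graph with a single circuit, that circuit separates the ribbon surface, so the two sides of its edges belong to different lines. Hence a circuit remains, and we repeat the procedure for $J_1$. Finally, cut every edge outside a maximal tree, leaving edges with a free end uncut.

The result is a tree $T$ with a vertex, and so with at least three boundary lines. They are the pieces of the lines $J_i$. Share each $\theta_i$ among the pieces of $J_i$ so that all shares are positive and less than $\Theta/2$. This is possible because $J_i$ has at least two pieces if $\theta_i\geq\Theta/2$, and at least three if $\theta_i=\Theta$. Case I gives a tree $T'$ with the same ribbon surface as $T$, whose boundary lines have these shares as lengths.

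Each free end created by cutting is an isolated point of the set $F$ of Case I, so $T'$ has a free end there too. Rejoin these free ends in their original pairs, adding the lengths of the joined edges. Near each such end, a sufficiently distant cross-cut of the band of $T'$ lies in the band of $T$ and is parallel to its cross-cuts. So the rejoined graph again has ribbon surface $X$, and now $J_i$ has length $\theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The ribbon surface $X(P)$ of $\Gamma(P)$, which may be disconnected, is the image under $q$ of the collar
\[
\{t\zeta:\ \zeta\in U,\ 1-\tfrac14\operatorname{dist}(\zeta,K)\leq t\leq1\},
\]
where the distance is Euclidean. It is closed in $\Sigma(P)$ and has one boundary line for each gap. The closure $Y$ of its complement is a subset of $\DD$ that depends only on $K$, and $Y$ contains the radii ending in $K$.

Apply Lemma \ref{weights} to each component of $\Gamma(P)$ that has a vertex, taking the $\theta_i$ to be the lengths of its gaps. A component without a vertex has two gaps, of the same length less than $\pi$, and we give its edge that length. Now lay out each boundary line along its gap, preserving length and orientation. This divides the gaps into arcs, two for each edge, and defines a scheme $P'$ on $K$ with $|s|=|s^*|$. A component with a vertex has at least two edges, so all arcs are shorter than $\pi$ and $P'$ is metric.

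There is an orientation-preserving homeomorphism $X(P)\to X(P')$ that takes the line of each gap to the line of the same gap. After an isotopy in a collar of the boundary, it is the identity on these lines, and it then extends by the identity on $Y$. Theorem \ref{bijection}, applied to $P'$, gives the group $G$. The necessity in the last assertion is Lemma \ref{trees}, applied to $P(G)$.
\end{proof}

\subsection{Adding handles}

\begin{lemma}\label{tubes}
Let $P_0$ be a scheme on $K$ with end map $\ee_0$, and let $\Sigma$ be a surface. Suppose the genus of $\Sigma(P_0)$ is finite and smaller than that of $\Sigma$. Let $f:\Ends(\Sigma(P_0))\to\Ends(\Sigma)$ be a continuous surjection under which each planar end has a single preimage. Then there is a scheme $P$ on $K$, and a homeomorphism of $\Sigma(P)$ with $\Sigma$, for which the end map is $f\circ\ee_0$. Every tree of $P$ is a tree of $P_0$, with the same gaps. If $\Gamma(P_0)$ is connected, then $P$ has no trees.
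\end{lemma}

\begin{proof}
Let $z$ and $z'$ be points of arcs with $q(z)\neq q(z')$. Open them up into two small new arcs, and pair these with each other. Their four endpoints, together with the former partners of $z$ and $z'$, form a new cycle of length six. On the surface, this removes small discs at $q(z)$ and $q(z')$, away from the radii ending in $K$, and glues their boundaries together. We call this attaching a \emph{tube}. On the graph, it joins the components concerned at a new vertex that carries a loop.

If $\Sigma$ has finite genus, then $f$ is a homeomorphism, and we attach enough tubes to make the genera agree. Otherwise put $h=f\circ\ee_0$, let $\partial K$ be the frontier of $K$ in $\TT$, and set
\[
Q=\{(\xi,\xi')\in\partial K\times\partial K:\ h(\xi)=h(\xi')\text{ is a nonplanar end}\}.
\]
Every fiber of $\ee_0$ meets $\partial K$, and $Q$ is compact and nonempty. Choose pairs $(z_n,z_n')$ of points of arcs whose set of accumulation points is $Q$, with all the points $q(z_n)$, $q(z_n')$ distinct. Since $q$ is proper, these points do not accumulate in $\Sigma(P_0)$. Attaching all the tubes therefore gives a scheme $P$.

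A partition of $\Ends(\Sigma)$ into two closed sets pulls back to a partition of the ends of $\Sigma(P_0)$, which is effected by a compact family of curves. By the choice of $Q$, only finitely many tubes join the two sides. So radii with different values of $h$ go out different ends of $\Sigma(P)$. Radii with the same value of $h$ go out the same end, since their ends in $\Sigma(P_0)$ either coincide or are joined by tubes arbitrarily far out. If $h(\xi)$ is planar, a neighborhood of $\ee_0(\xi)$ is planar and meets no tube. If $h(\xi)$ is nonplanar, every neighborhood of $\ee_0(\xi)$ contains both feet of some tube. The classification of surfaces now gives the homeomorphism.

In both cases, a component of the graph that is touched by a tube contains a loop, and the other components are unchanged. This proves the assertions about trees.
\end{proof}

\begin{prop}\label{genus}
Let $\Sigma$ have infinite genus, and let $h:K\to\Ends(\Sigma)$ be a continuous surjection whose fibers over planar ends are connected. Then $K$ is realized on $\Sigma$ with end map $h$.
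\end{prop}

\begin{proof}
We first find a scheme $P_0$ on $K$ whose surface has genus at most one, whose graph is connected, and whose end map has the components of $K$ as fibers. If $K$ has one gap, divide it into six arcs in the order $a,b,c,b^*,c^*,a^*$. The five corners form one cycle, and the surface is a torus with one end. If $K$ has two gaps, pair them. If it has more, apply a homeomorphism of the disc that makes three gaps equal in length and longer than the rest, use Lemma \ref{fold}, and pull the scheme back.

The map $h$ is constant on the components of $K$, so $h=f\circ\ee_0$ with $f$ as in Lemma \ref{tubes}. That lemma gives a scheme without trees, to which Theorem \ref{general} applies.
\end{proof}

\section{Prescribing the boundary at infinity}\label{proofs}

\subsection{The proof of Theorem \ref{main}}
Part (c) follows from Lemma \ref{topology}(a) and Proposition \ref{genus}. The groups there have no parabolic elements, since a puncture is a planar end.

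For (b), suppose that $K$ is realized on a planar surface. By Lemma \ref{trees} its gaps are a disjoint union of balanced families, and so they form a balanced family. The converse follows from Lemma \ref{fold}, Lemma \ref{topology}(b) and Theorem \ref{bijection}.

For (a), suppose that $K=\partial_\infty D(G)$, where $\DD/G$ is a flute with infinite end ${\sf E}$. Let $C$ be a component of $K$ that is not isolated. Some sequence of distinct gaps converges to a point of $C$. By Lemma \ref{trees}, the endpoints of each of these gaps go to two different ends, and both ends converge to $\ee(C)$. So $\ee(C)$ is not isolated, and $\ee(C)={\sf E}$. Thus $\ee$ maps $K'$ to ${\sf E}$. There are infinitely many ends, so $K$ has infinitely many components, and $K'\neq\emptyset$ by compactness.

Let $I$ be a gap of $K'$. It contains a gap of $K$, because $K'$ is a union of components of $K$. If the endpoints of $I$ are distinct, the straight segment between them maps to a Jordan curve through ${\sf E}$ in the end compactification, which is a sphere. A chord crossing this segment would give a closed curve crossing the Jordan curve once, so there is no such chord. Hence the arcs in $I$ are paired among themselves. This is trivially true if the endpoints of $I$ coincide. The gaps of $K$ in $I$ are therefore the gaps of a collection of trees, and they form a balanced family by Lemma \ref{trees}.

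Conversely, suppose that the condition in (a) holds. Since $K'\neq\emptyset$, the set $K$ has infinitely many gaps, and each gap of $K'$ contains at least two of them. It follows that $K$ has infinitely many isolated components. Apply Proposition \ref{collapse} with $L=K'$, and then Theorem \ref{bijection}. This realizes $K$ on a planar surface that has an isolated end for each isolated component of $K$, and exactly one further end. By compactness that end is not isolated. So the surface is a flute. \hfill$\Box$

\subsection{The proof of Theorem \ref{anyend}}
Suppose first that ${\sf E}$ is isolated in $\Ends(\Sigma)$. It is then nonplanar. Let $K$ be the union of $L$ and a homeomorphic copy of the compact set $\Ends(\Sigma)\setminus\{{\sf E}\}$, placed in a gap of $L$. Apply Proposition \ref{genus} to the map that sends $L$ to ${\sf E}$ and each point of the copy to its end.

Suppose next that ${\sf E}$ is not isolated. Write $\Ends(\Sigma)\setminus\{{\sf E}\}$ as a disjoint union of nonempty compact open sets $E_1,E_2,\dots$ If $L$ has infinitely many gaps, mark the midpoint of each. Otherwise mark, in each gap $I$, the points that divide it into consecutive intervals of lengths $\frac13(\frac23)^j|I|$, $j\geq0$. In both cases enumerate the marked points. Replace the $n$th one by a copy of $E_n$ whose convex hull is a short interval, possibly degenerate, centered at that point. Let $K$ be the union of $L$ and these copies.

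The set $K$ is closed, and $L$ is a union of its components. If the intervals are short enough, the gaps of $K$ in each gap of $L$ form a balanced family. Proposition \ref{collapse} gives a metric scheme $P_0$ whose surface is planar and whose space of ends is $K$ with $L$ collapsed to a point. This is the one-point compactification of the disjoint union of the $E_n$. So it is $\Ends(\Sigma)$, with $L$ corresponding to ${\sf E}$. If $\Sigma$ is planar, apply Theorem \ref{bijection} to $P_0$. If not, apply Lemma \ref{tubes} with $f$ the identity. The trees of the new scheme are trees of the metric scheme $P_0$, so they are balanced, and Theorem \ref{general} applies.

In every case the fiber of the end map over ${\sf E}$ is $L$, and each other fiber is a point. The fiber over a finite end is open in $K$, so that point is isolated. A hole receives uncountably many critical rays, because every ordinary point of $G$ on $\TT$ is equivalent to a point of $\partial_\infty D(G)$ (see \cite[Section 1]{NW}). Hence each finite end is a puncture, and the corresponding point is a parabolic fixed point. \hfill$\Box$

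\begin{thebibliography}{99}

\bibitem{bas} A. Basmajian, \emph{Hyperbolic structures for surfaces of infinite type}, Trans. Amer. Math. Soc. 336 (1993), 421--444.

\bibitem{beardon} A. F. Beardon, \emph{The Geometry of Discrete Groups}, Springer, 1983.

\bibitem{BS} A. I. Bobenko and B. A. Springborn, \emph{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. 356 (2004), 659--689.

\bibitem{GHYZ} H. Ge, B. Hua, H. Yu and P. Zhou, \emph{Characterization of infinite ideal polyhedra in hyperbolic 3-space via combinatorial Ricci flow}, arXiv:2506.05036.

\bibitem{GYZ} H. Ge, H. Yu and P. Zhou, \emph{Infinite ideal polyhedra in hyperbolic 3-space: existence and rigidity}, arXiv:2506.19528.

\bibitem{haas} A. Haas, \emph{Dirichlet points, Garnett points, and infinite ends of hyperbolic surfaces I}, Ann. Acad. Sci. Fenn. Math. 21 (1996), 3--29.

\bibitem{HS} A. Haas and P. Susskind, \emph{The geometry at infinity of a hyperbolic Riemann surface of infinite type}, arXiv:math/0611578.

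\bibitem{leibon} G. Leibon, \emph{Characterizing the Delaunay decompositions of compact hyperbolic surfaces}, Geom. Topol. 6 (2002), 361--391.

\bibitem{NW} P. J. Nicholls and P. L. Waterman, \emph{The boundary of convex fundamental domains of Fuchsian groups}, Ann. Acad. Sci. Fenn. Ser. A I Math. 15 (1990), 11--25.

\bibitem{richards} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963), 259--269.

\bibitem{rivin} I. Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. 139 (1994), 553--580.

\bibitem{steph} K. Stephenson, \emph{Introduction to Circle Packing}, Cambridge University Press, 2005.

\end{thebibliography}

\end{document}
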